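\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sh}{\mathsf{s}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{The large gaps at the tip of BBM, to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
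We study the gaps between consecutive particles in the extremal process of branching Brownian motion. The tail of the first gap was known to leading order. We expand it to all orders, and we do the same for the largest gap in the whole process and for the $k$th gap. The only exceptions are the indices $k$ that cannot occur as a population size, for which we show that the tail is exponentially smaller. The first two corrections are explicit and do not depend on the gap. On the way, we prove that Fisher--KPP fronts have a long-time expansion to all orders.
\end{abstract}

\section{Introduction}

Start a branching Brownian motion (BBM) from one particle at the origin. The particles diffuse with variance $2t$, and each is replaced at rate $1$ by $k$ children with probability $p_k$. As in \cite{BBGMRR}, our standing assumptions are
\begin{equation}\label{eq:moment}
p_0=p_1=0,\qquad \sum_k k^{1+\beta}p_k<\infty\quad\text{for some }\beta\in(0,1).
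\end{equation}
Put $G(z)=\sum_k p_kz^k$, $N=G'(1)$ and
\[
\lambda_*=\sqrt{N-1},\quad \gamma_*=\sqrt N-\sqrt{N-1},\quad \theta_*=\sqrt N+\sqrt{N-1},\quad m(t)=2\lambda_*t-\frac{3}{2\lambda_*}\log t .
\]
The positions of the $n(t)$ particles at time $t$ are denoted by $x_1(t)\ge\dots\ge x_{n(t)}(t)$.

By McKean's formula \cite{McK}, if $0\le\phi\le1$, then $u(t,x)=1-\E\prod_i[1-\phi(x-x_i(t))]$ solves the Fisher--KPP equation
\begin{equation}\label{eq:KPP}
\partial_tu=\partial_x^2u+f(u),\qquad u(0,\cdot)=\phi,\qquad f(u)=1-u-G(1-u).
\end{equation}
The choice $\phi=\one_{(-\infty,0)}$ gives $H(t,x)=\P(x_1(t)>x)$. We call $\phi$ \emph{front-like} if $0\le\phi\le1$, $\phi$ vanishes on a right half-line, and $\phi$ is bounded away from $0$ on a left half-line. For such data, Bramson \cite{Bramson} proved that there is a shift $\sh[\phi]\in\R$ with
\begin{equation}\label{eq:Bramson}
u(t,m(t)+y)\to U(y-\sh[\phi])\quad\text{uniformly in $y\in\R$ as }t\to\infty .
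\end{equation}
Here $U$ is the traveling wave of speed $2\lambda_*$, normalized by $U(y)\sim ye^{-\lambda_*y}$ as $y\to+\infty$. At $-\infty$ it satisfies $1-U(y)\sim Ae^{\gamma_*y}$ for some $A>0$. We write $\bar x_0$ for the shift of $H$.

The centered positions $x_k(t)-m(t)$ converge jointly in law to points $X_1\ge X_2\ge\cdots$, which form the extremal process \cite{ABBS,ABK,BD}. We are interested in its gaps
\[
d_{k,k+1}=X_k-X_{k+1},\qquad d_\cK=\sup_{k\in\cK}d_{k,k+1}\quad\text{for }\cK\subset\{1,2,\dots\}.
\]
Their tails involve the constants
\begin{equation}\label{eq:ck}
c_k=\lim_{t\to\infty}e^{(1-\theta_*^2)t}\,\E\big[e^{\theta_*x_k(t)};\,n(t)=k\big],\qquad c_\cK=\sum_{k\in\cK}c_k .
\end{equation}
Our main result is the following.

\begin{theorem}\label{thm:main}
The limits in \eqref{eq:ck} exist and $\sum_kc_k<\infty$. We have $c_k>0$ if and only if $k$ is a possible value of $n(t)$, that is, $k-1$ is a (possibly empty) sum of numbers $j-1$ with $p_j>0$. Fix a nonempty set $\cK$ of positive integers and put $t_*=a/(2\sqrt N)$.
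\begin{enumerate}
\item[(i)] If $c_\cK>0$, there are polynomials $P_j$ of degree at most $j/2$ such that for every $J$, as $a\to\infty$,
\begin{equation}\label{eq:main}
\P(d_\cK>a)=\frac{c_\cK A\gamma_*}{2\lambda_*^2\sqrt\pi}\;t_*^{\frac{3\sqrt N}{2\lambda_*}}\,e^{-\theta_*(a+\bar x_0)}\Big[1+\sum_{j=1}^J\frac{P_j(\log t_*)}{t_*^{j/2}}+o\big(a^{-J/2}\big)\Big].
\end{equation}
The first two are
\[
P_1=\frac{3\sqrt\pi}{\lambda_*}\Big(\frac{\sqrt N}{\lambda_*}+\frac12\Big),\qquad
P_2(\tau)=-\frac{9}{8\lambda_*^2}\Big(1+\frac{\sqrt N}{\lambda_*}(5-6\log2)\Big)\tau+\mathrm{const}.
\]
\item[(ii)] If $c_\cK=0$, then $\P(d_\cK>a)=O(e^{-(\theta_*+c)a})$ for some $c>0$.
\end{enumerate}
\end{theorem}

Clearly $c_1=1$, and conditioning on the branching time gives $c_2=p_2\big(1-\theta_*/\sqrt{\theta_*^2+2}\big)$. If $p_2>0$, and in particular for binary BBM, then (i) applies to every $\cK$. Taking all indices, we obtain the tail of the largest gap in the extremal process. Given that this gap exceeds $a$, its index has the limit law $c_k/\sum_jc_j$ as $a\to\infty$. Case (ii) does occur: for ternary branching, the even gaps have exponentially thinner tails than the odd ones. We do not determine the exact decay rate in that case.

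The exponential rate of $\P(d_{12}>a)$ for binary BBM was predicted by Brunet and Derrida \cite{BD} and proved by Cortines, Hartung and Louidor \cite{CHL}. The closest earlier result is due to Berestycki, Brunet, Graham, Mytnik, Roquejoffre and Ryzhik \cite{BBGMRR}. They proved \eqref{eq:main} for $\cK=\{1\}$ with $1+O(a^{-1/2})$ in place of the bracket.\footnote{In the arXiv version of \cite{BBGMRR}, the theorem displays the power $3\sqrt N/2$, while its proof gives $3\sqrt N/(2\lambda_*)$. The two agree when $N=2$.} Since $P_1\neq0$, their error term has the right order. We know of no earlier sharp asymptotics for the other gaps or for the largest one.

An expansion of the tail requires an expansion of the front, and this is our second result.

\begin{theorem}\label{thm:front}
Let $u$ solve \eqref{eq:KPP} with front-like data $\phi$. There are functions $u_j(\tau,y)$, polynomial in $\tau$ of degree at most $j/2$ with bounded smooth coefficients, such that for every $J$,
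\[
\sup_{y\in\R}\Big|u(t,m(t)+y)-U(y-\sh[\phi])-\sum_{j=1}^Jt^{-j/2}u_j(\log t,y)\Big|=o(t^{-J/2})\quad\text{as }t\to\infty.
\]
\end{theorem}

The $t^{-1/2}$ term was predicted by Ebert and van Saarloos \cite{EvS} and established by Nolen, Roquejoffre and Ryzhik \cite{NRR2}. The $t^{-1}\log t$ term was found by Berestycki, Brunet and Derrida \cite{BBD} in a related model. For $f(u)=u(1-u)$, Graham \cite{Graham} proved the expansion with an error $O(t^{-3/2+\eps})$ and formally derived it to all orders. To our knowledge, the higher orders had not been proved.

We borrow several ideas. Encoding gaps in Bramson shifts goes back to \cite{BD}; see also \cite{MRR}. Testing the linearized equation against $-U'(y)e^{\lambda_*y}$, and treating it as a perturbation of a heat equation with constant absorption, comes from \cite{BBGMRR}. The matched expansions, and the use of their free constants to cancel Dirichlet modes, come from \cite{NRR1,NRR2,Graham}. We add an energy estimate that can be iterated indefinitely, an exact adjoint solution in place of the approximate one, and a comparison argument that treats all gaps at once.

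Finally, some notation. Constants $C,c>0$ may vary from one occurrence to the next and never depend on $a$, which is always large. We write $\jb y=1+|y|$, and $B_t$ is a Brownian motion of variance $2t$. The relation $h\simeq\sum_{j}t^{-j/2}h_j$ means that each $h_j$ is a polynomial in $\log t$ of degree at most $j/2$, and that the remainder after the $J$th term is $o(t^{-J/2})$ for every $J$.

\section{Outline of the proof of Theorem~\ref{thm:main}}\label{sec:outline}

\subsection*{Normalization}

From now on we use $(\lambda_*^2t,\lambda_*x)$ as time and space variables, and keep the same letters for the rescaled objects. The branching rate becomes $b=1/(N-1)$. We set
\[
\kappa=\sqrt{1+b},\qquad\gamma=\kappa-1,\qquad\theta=\kappa+1,\qquad m(t)=2t-\tfrac32\log t,\qquad t_*=\frac a{2\kappa},
\]
and note that $\theta^2-2\theta=b$. The reaction is now
\[
f(u)=b[1-u-G(1-u)]=u-F(u),\qquad F'(u)=\kappa^2-bG'(1-u).
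\]
On $[0,1]$, the function $F'$ is concave and increases from $0$ to $\kappa^2$. It is analytic on $(0,2)$ and at least $\kappa^2/2$ on $[1,3/2]$. We put $F=0$ on $\R_-$. By \eqref{eq:moment},
\begin{equation}\label{eq:F}
|F^{(j)}(u)|\le C_ju^{1+\beta-j}\quad\text{for }0<u\le3/2,\ j\ge0 .
\end{equation}
(For $j\ge2$, use $k^{j-1-\beta}e^{-ku}\le Cu^{1+\beta-j}$; then integrate.)

The limit $U_0$ of $H(t,m(t)+\cdot)$ satisfies
\begin{equation}\label{eq:wave}
e^yU_0(y)=A_+y+A_1+O(e^{-cy})\ \text{ at }+\infty,\qquad 1-U_0(y)\sim A_-e^{\gamma y}\ \text{ at }-\infty,
\end{equation}
and these asymptotics can be differentiated. The change of units gives $A_+=\lambda_*^2e^{\lambda_*\bar x_0}$ and $A_-=A\lambda_*^{-3\gamma}e^{-\gamma_*\bar x_0}$. Consequently, the factor in front of the bracket in \eqref{eq:main} equals
\[
c_\cK Kt_*^{3\kappa/2}e^{-\theta a},\qquad\text{where }K=\frac{\gamma A_-}{2\sqrt\pi A_+^2}.
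\]
We use the standard bounds
\begin{gather}
\P(B_t>x)\le H(t,x)\le e^t\,\P(B_t>x),\label{eq:Hgauss}\\
1-H(t,m(t)+y)\le Ce^{\gamma y},\qquad H(t,m(t)+y)\le Ce^{-y/2}\qquad(t\ge1).\label{eq:Htails}
\end{gather}
The first follows from $0\le f(u)\le u$. The second line follows from \eqref{eq:Bramson} and the fact that $H$ is steeper than the wave \cite{KPP}; see the proof of \cite[Lemma~3.1]{BBGMRR}.

\subsection*{The gaps through Bramson shifts}

We first recall why the extremal process exists under \eqref{eq:moment}. By McKean's formula and \eqref{eq:Bramson}, the joint generating functions of the numbers of particles above $m(t)+y_1,\dots,m(t)+y_l$ converge, and the limits are continuous in the $y_i$. These numbers are tight because $\sh[\eps\one_{(-\infty,0)}]\to-\infty$ as $\eps\to0$. Indeed, for any $L$ and small $\eps$, the corresponding solution at time $1$ is at most $\eps e\P(B_1>x)\le H(2,x+L)$. Since $U(-\infty)=1$ and $U(+\infty)=0$, each $x_k(t)-m(t)$ is tight as well.

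Let $Q_k(t,x)$ be the probability that, at time $t$, there are exactly $k$ particles above $x+a$ and none in $(x,x+a]$. Then $Q_0=1-H$. For $z\in[0,1]$, put $Z_z=\sum_{k\ge1}z^kQ_k$. By McKean's formula, $H-Z_z$ solves \eqref{eq:KPP} with data
\[
\phi_z=\one_{[-a,0)}+(1-z)\one_{(-\infty,-a)},
\]
which are front-like when $z<1$. As $t\to\infty$, we have $Q_k(t,m(t)+y)\to\P(X_{k+1}\le y<X_k-a)$. Integrating this limit in $y$, we find for $z<1$ that
\begin{equation}\label{eq:shifts}
\sh[\one_{(-\infty,0)}]-\sh[\phi_z]=\sum_{k\ge1}z^kD_k(a),\qquad\text{where }D_k(a)=\E(d_{k,k+1}-a)_+ .
\end{equation}

\subsection*{The adjoint solution}

The left side of \eqref{eq:shifts} can be expressed through a solution of the adjoint linearized equation
\begin{equation}\label{eq:adjoint}
\partial_t\Phi+\partial_x^2\Phi+f'(H)\Phi=0 .
\end{equation}

\begin{proposition}\label{prop:adjoint}
There is a solution $\Phi\ge0$ of \eqref{eq:adjoint} on $[0,\infty)\times\R$ such that
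\begin{equation}\label{eq:Phibound}
\Phi(t,x)\le C_r(1+t)^{3\kappa/2}e^{r(x-2t)}\quad\text{for every }r\in(1,\theta),
\end{equation}
and the following holds. Let $u$ solve \eqref{eq:KPP} with front-like data $\phi\le\one_{(-\infty,0)}$. Put $Z=H-u$, $S=f(H)-f(u)-f'(H)Z$ and $D=\sh[\one_{(-\infty,0)}]-\sh[\phi]$. Then
\begin{equation}\label{eq:rep}
1-e^{-D}=\int_\R\Phi(0,x)Z(0,x)\dd x+\int_0^\infty\!\!\int_\R\Phi S\dd x\dd t .
\end{equation}
\end{proposition}

We need $\Phi$ near $x=-a$. There it is convenient to work with $\Psi(t,x)=e^{-\theta(x-2t)}\Phi(t,x)$.

\begin{proposition}\label{prop:Psi}
We have $\Psi(s,x)\le C(1+s+|x|)^C$. Moreover, uniformly for $s+|x|\le\log^2a$,
\[
\frac{\Psi(s,x-a)}{Kt_*^{3\kappa/2}}\simeq1+\sum_{j\ge1}t_*^{-j/2}\,\Pi_j(\log t_*;s,x),
\]
where the $\Pi_j(\tau;s,x)$ are polynomials in all three variables, and
\begin{equation}\label{eq:Pi}
\Pi_1=3\sqrt\pi\big(\kappa+\tfrac12\big),\qquad\partial_\tau\Pi_2=-\tfrac98\big[1+\kappa(5-6\log2)\big].
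\end{equation}
\end{proposition}

\subsection*{The isolated family}

The picture behind the next step is that a large $k$th gap is made by one particle that runs ahead alone and, shortly before the final time, becomes a family of $k$. We describe this family by
\[
Q_k^\circ(t,x)=\P\big(n(t)=k,\ x_k(t)>x\big).
\]
Conditioning on the first branching shows that
\begin{equation}\label{eq:Qcirc}
\partial_tQ_k^\circ=\partial_x^2Q_k^\circ-bQ_k^\circ+S_k^\circ,\qquad\text{where }\sum_kz^kS_k^\circ=bG\Big(\sum_kz^kQ_k^\circ\Big).
\end{equation}
Define measures on $[0,\infty)\times\R$ by
\[
\nu_1=\delta_0(\mathrm dt)\,e^{\theta x}\one_{x<0}\dd x,\qquad\nu_k=e^{\theta(x-2t)}S_k^\circ(t,x)\dd t\dd x\quad(k\ge2).
\]

\begin{lemma}\label{lem:nu}
The limits \eqref{eq:ck} exist, $\nu_k$ has mass $c_k/\theta$, and $c_k>0$ exactly when $k$ is a possible value of $n(t)$. For some $c>0$, we have $\sum_k\int e^{c(t+|x|)}\dd\nu_k<\infty$.
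\end{lemma}

\begin{proposition}\label{prop:gaps}
Let $I_k^\circ=e^{-\theta a}\int\Psi(t,x-a)\dd\nu_k$. There is $c>0$ such that
\begin{gather}
\sum_k|D_k(a)-I_k^\circ|\le Ce^{-(\theta+c)a},\label{eq:l1}\\
\sum_k\E\big[(d_{k,k+1}-a)_+;\,X_1-X_k>a\big]\le Ce^{-(\theta+c)a}.\label{eq:double}
\end{gather}
\end{proposition}

\subsection*{Proof of the main result}

The assertions about $c_k$ are contained in Lemma~\ref{lem:nu}. Put
\[
\mathcal N(a)=\sum_{k\in\cK}\P(d_{k,k+1}>a),\qquad D_\cK(a)=\sum_{k\in\cK}D_k(a)=\int_a^\infty\mathcal N(a')\dd a' .
\]
If $j<k$ and $d_{j,j+1}>a$, then $X_1-X_k>a$. So \eqref{eq:double}, applied with $a-1$, gives
\begin{equation}\label{eq:union}
0\le\mathcal N(a)-\P(d_\cK>a)\le Ce^{-(\theta+c)a}.
\end{equation}
If $c_\cK=0$, then $I_k^\circ=0$ for all $k\in\cK$. Now (ii) follows from \eqref{eq:l1} and $\mathcal N(a)\le D_\cK(a-1)$.

Suppose that $c_\cK>0$. We integrate the expansion in Proposition~\ref{prop:Psi} against $\sum_{k\in\cK}\nu_k$. By Lemma~\ref{lem:nu} and the polynomial bound on $\Psi$, the region $t+|x|>\log^2a$ contributes less than any power of $1/a$. With \eqref{eq:l1}, we obtain
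\begin{equation}\label{eq:Dexp}
\frac{\theta D_\cK(a)}{c_\cK Kt_*^{3\kappa/2}e^{-\theta a}}\simeq1+\sum_{j\ge1}t_*^{-j/2}\,\overline\Pi_j(\log t_*),
\end{equation}
where $\overline\Pi_j$ is an average of $\Pi_j$ over $(s,x)$. Since $\mathcal N$ is nonincreasing,
\[
\frac{D_\cK(a)-D_\cK(a+h)}h\le\mathcal N(a)\le\frac{D_\cK(a-h)-D_\cK(a)}h .
\]
Take $h=a^{-M}$ and use \eqref{eq:Dexp} with relative error $O(a^{-2M})$. This shows that $\mathcal N=-D_\cK'$ is given by termwise differentiation, up to a relative error $O(a^{-M})$, for any $M$. A derivative that does not fall on $e^{-\theta a}$ gains a factor $1/t_*$ and does not raise the degree in $\log t_*$. Hence the degree bounds and the coefficients \eqref{eq:Pi} are preserved. Using \eqref{eq:union} and restoring the original units, we obtain (i).\qed

\medskip
Sections~\ref{sec:approx} and~\ref{sec:front} prove Theorem~\ref{thm:front}. Section~\ref{sec:adjoint} proves Propositions~\ref{prop:adjoint} and~\ref{prop:Psi}, and Section~\ref{sec:gaps} proves Lemma~\ref{lem:nu} and Proposition~\ref{prop:gaps}. An energy estimate and the computation of the explicit coefficients are left to the appendices.

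\section{The approximate solutions}\label{sec:approx}

If $u$ solves \eqref{eq:KPP}, then $v(t,y)=e^yu(t,m(t)+y)$ satisfies
\begin{equation}\label{eq:v}
\cD v+e^yF(e^{-y}v)=0,\qquad\cD=\partial_t-\partial_y^2+\frac3{2t}(\partial_y-1).
\end{equation}
Here we build approximate solutions of \eqref{eq:v} of arbitrary accuracy. We write $\tau=\log t$ and $\eta=y/\sqrt t$. In this section $U_0$ may be any translate of the wave, and $A_\pm,A_1$ are its constants in \eqref{eq:wave}.

\subsection*{Two ordinary differential equations}

Let $\cI$ be the space of smooth functions $h$ on $\R$ with the following two properties.
\begin{itemize}
\item As $y\to-\infty$, $h$ and all its derivatives are $O(e^{\kappa'y})$ for every $\kappa'<\kappa$.
\item There is a polynomial $[h]$ such that $h-[h]$ and all its derivatives decay exponentially as $y\to+\infty$.
\end{itemize}
Put $V_0=F'(U_0)$ and $\psi=-e^yU_0'>0$. Then $\psi''=V_0\psi$, $\psi\in\cI$, $[\psi]=A_+(y-1)+A_1$, and $\psi\sim\gamma A_-e^{\kappa y}$ at $-\infty$.

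Let $\cT$ be the space of smooth functions on $[0,\infty)$ whose derivatives of all orders grow at most polynomially. Set
\[
\cL=-\partial_\eta^2-\tfrac\eta2\partial_\eta-1,\qquad\cL^*=-\partial_\eta^2+\tfrac\eta2\partial_\eta-\tfrac12,\qquad\text{so that }\cL(e^{-\eta^2/4}\xi)=e^{-\eta^2/4}\cL^*\xi .
\]
With a Dirichlet condition, $\cL^*$ is self-adjoint in $L^2(\R_+,e^{-\eta^2/4}\dd\eta)$ with spectrum $\{0,1,2,\dots\}$. The eigenfunctions are the odd Hermite polynomials $e_n$, which we normalize by $e_n'(0)=1$. Thus $e_0=\eta$ and $e_1=\eta-\eta^3/6$.

\begin{lemma}\label{lem:ode}
\textup{(a)} For $h\in\cI$, the equation $-v''+V_0v=h$ has a unique solution $v\in\cI$ with a prescribed value of $[v]'(0)$.

\textup{(b)} Let $h(\tau,\eta)$ and $\alpha(\tau)$ be polynomials in $\tau$ of degree at most $d$, with coefficients in $\cT$ and $\R$ respectively. For $\mu\in\R$, the problem
\[
(\pm\partial_\tau+\cL^*-\mu)\xi=h,\qquad\xi(\tau,0)=\alpha(\tau)
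\]
has a solution that is polynomial in $\tau$ with coefficients in $\cT$. If $\mu$ is not an eigenvalue, it is unique and has degree at most $d$. If $\mu=n$ is an eigenvalue, it has degree at most $d+1$ and is unique up to a constant multiple of $e_n$.
\end{lemma}

\begin{proof}
(a) The solutions that decay at $-\infty$ are
\[
v(y)=\psi(y)\Big(C_0-\int_0^y\psi(y')^{-2}\int_{-\infty}^{y'}\psi h\dd y'\Big),\qquad C_0\in\R.
\]
They have the required decay on the left. On the right they grow polynomially, so $v''+h=V_0v$ decays exponentially by \eqref{eq:F}. Hence $v\in\cI$. Since $[\psi]'(0)=A_+\ne0$, the value $[v]'(0)$ determines $C_0$.

(b) Subtracting $\alpha$, we may assume that $\alpha=0$. If $\mu=n$, the component along $e_n$ is found by integrating in $\tau$. On the remaining components $\cL^*-\mu$ is invertible, and we solve for the coefficients of $\xi$ in order of decreasing degree. It remains to see that an $L^2$ solution of $(\cL^*-\mu)\xi=h\in\cT$ lies in $\cT$. The homogeneous equation has solutions asymptotic to $\eta^{2\mu+1}$ and to $\eta^{-2\mu-2}e^{\eta^2/4}$, and the second is not in $L^2$. Variation of constants then bounds $\xi$ and $\xi'$ polynomially. The equation bounds the higher derivatives.
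\end{proof}

\subsection*{The matched expansions}

We look for an inner series $\sum_{j\ge0}t^{-j/2}v_j(\tau,y)$ that formally solves \eqref{eq:v}, and an outer series $\sum_{j\ge0}t^{(1-j)/2}\rho_j(\tau,\eta)$ that formally solves $\cD v=0$. We begin with $v_0=e^yU_0$ and $\rho_0=A_+\eta e^{-\eta^2/4}$. With $v_{-1}=0$, the equations for $j\ge1$ are
\begin{gather}
(\partial_\tau+\cL-\tfrac j2)\rho_j=-\tfrac32\partial_\eta\rho_{j-1},\label{eq:outer}\\
-v_j''+V_0v_j=-\big(\partial_\tau-\tfrac{j+1}2+\tfrac32\partial_y\big)v_{j-2}-\sum_{n\ge2}\frac{e^{(1-n)y}F^{(n)}(U_0)}{n!}\sum_{\substack{j_1+\dots+j_n=j\\ j_i\ge1}}v_{j_1}\cdots v_{j_n}.\label{eq:inner}
\end{gather}
We couple them by the conditions
\begin{equation}\label{eq:match}
\rho_j(\tau,0)=[v_{j-1}](\tau,0),\qquad[v_j]'(\tau,0)=\partial_\eta\rho_j(\tau,0).
\end{equation}
Lemma~\ref{lem:ode} solves this system in the order $\rho_1,v_1,\rho_2,v_2,\dots$, with coefficients in $e^{-\eta^2/4}\cT$ and in $\cI$. Indeed, the right side of \eqref{eq:inner} lies in $\cI$: the term $v_0$ enters only through $v_0-v_0'=\psi$, and the nonlinear terms decay exponentially on the right by \eqref{eq:F}. The degree in $\tau$ can rise through \eqref{eq:outer} only when $j$ is even. By induction, $\rho_j$ and $v_j$ have degree at most $j/2$. For each $n\ge1$, the function $\rho_{2n}$ contains a free term $q_ne_n(\eta)e^{-\eta^2/4}$ with $q_n\in\R$.

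The two series match at all orders:
\begin{equation}\label{eq:taylor}
[v_j](\tau,y)=\sum_{i+l=j+1}\frac{y^l}{l!}\,\partial_\eta^l\rho_i(\tau,0).
\end{equation}
To see this, note that the right side is the coefficient of $t^{-j/2}$ in the Taylor expansion of the outer series at $\eta=0$. So both sides satisfy the recursion
\[
P_j''=\big(\partial_\tau-\tfrac{j+1}2+\tfrac32\partial_y\big)P_{j-2},\qquad P_{-1}=P_{-2}=0,
\]
and by \eqref{eq:match} they have the same value and slope at $y=0$. In particular, $[v_j]$ has degree at most $j+1$ in $y$.

Take a smooth cutoff $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Define
\begin{equation}\label{eq:vJ}
v^J=\chi(yt^{-1/4})\sum_{j\le J}t^{-j/2}v_j+\big[1-\chi(yt^{-1/4})\big]\sum_{j\le J}t^{(1-j)/2}\rho_j .
\end{equation}

\begin{lemma}\label{lem:residual}
For large $t$, we have $|\cD v^J+e^yF(e^{-y}v^J)|\le Ct^{2-J/4}\min\{e^y,1\}\,e^{-\eta_+^2/5}$.
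\end{lemma}

\begin{proof}
For $y\le2t^{1/4}$, we have $|t^{-j/2}v_j|\le C(\tau t^{-1/4})^jv_0$, and the same bound holds for $y$-derivatives. By \eqref{eq:F}, every derivative of $\alpha\mapsto F((1+\alpha)U_0)$ is $O(U_0)$ near $\alpha=0$. Taylor's formula and \eqref{eq:inner} then show that the inner sum has residual $O(t^{1-J/4}v_0)$, which suffices.

For $y\ge t^{1/4}$, applying $\cD$ to the outer sum leaves $\frac32t^{-1-J/2}\partial_\eta\rho_J$. The nonlinear term there is $O(e^{-\beta y}|v^J|^{1+\beta})$, which is negligible.

For $t^{1/4}\le y\le2t^{1/4}$, \eqref{eq:taylor} shows that the two sums and their $y$-derivatives differ by $O(t^{1-J/4})$. This controls the terms in which a derivative falls on $\chi$.
\end{proof}

\section{The front --- Proof of Theorem~\ref{thm:front}}\label{sec:front}

We measure errors in the norm
\[
\|w(t)\|^2=t^{-3/2}\int_\R w(t,y)^2e^{y_+^2/(4t)}\dd y,
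\]
and we track the modes $a_n(t)=t^{-1}\int_0^\infty w(t,y)\,e_n(y/\sqrt t)\dd y$. The following lemma is proved in Appendix~\ref{app:energy}.

\begin{lemma}\label{lem:energy}
Let $\cD w+Vw=R$ for large $t$, where $V$ is bounded and
\[
V\ge c\ \text{ for }y\le0,\qquad0\le V\le Ce^{-cy}\ \text{ for }y\ge0 .
\]
Assume that $w$ and $\partial_yw$ are $O(\min\{e^y,1\}e^{-y_+^2/(5t)})$ locally uniformly in $t$, and that $\|R\|=O(t^{-M-2})$ for an integer $M\ge1$. Then $\|w\|=O(t^{1/8})$. Moreover, if $0\le n<M$ and $\|w\|=O(t^{1/8-n})$, then $\ell_n(w)=\lim_{t\to\infty}t^na_n(t)$ exists. If in addition $\ell_n(w)=0$, then $\|w\|=O(t^{1/8-n-1})$.
\end{lemma}

Let $u$ be as in Theorem~\ref{thm:front} and $v=e^yu(t,m(t)+y)$. Since $u$ lies below a translate of $H$, the bounds \eqref{eq:Bramson}, \eqref{eq:Hgauss} and \eqref{eq:Htails} let us apply the lemma to $v$, with $V=F(u)/u$ and $R=0$. So $\ell_0(v)\ge0$ exists. It cannot vanish: otherwise $\|v\|=O(t^{-7/8})$, while \eqref{eq:Bramson} gives $\|v\|\ge ct^{-3/4}$. We take for $U_0$ the translate of the wave such that
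\begin{equation}\label{eq:ell0}
\ell_0(v)=2\sqrt\pi A_+ .
\end{equation}

Fix a large $J$ and put $M=\lfloor J/4\rfloor-4$, $u^J=e^{-y}v^J$ and $w=v-v^J$. For any choice of the $q_n$, Lemma~\ref{lem:residual} shows that $w$ satisfies the hypotheses of Lemma~\ref{lem:energy} with
\[
V=\int_0^1F'\big(\alpha u+(1-\alpha)u^J\big)\dd\alpha .
\]
We have $\|v^J-t^{1/2}\rho_0\one_{y>0}\|=O(t^{-3/8})$ and $\int_0^\infty\eta^2e^{-\eta^2/4}\dd\eta=2\sqrt\pi$. So \eqref{eq:ell0} gives $\ell_0(w)=0$, and $\|w\|=O(t^{-7/8})$.

Suppose that $1\le n<M$ and that $q_1,\dots,q_{n-1}$ have been chosen so that $\|w\|=O(t^{1/8-n})$. Adding $q$ to $q_n$ affects only the $\rho_j$ and $v_j$ with $j\ge2n$. By \eqref{eq:taylor}, the inner sum changes by $O(t^{-n}v_0)$ on $y\le2t^{1/4}$. Hence $v^J$ changes by
\[
q\,t^{1/2-n}e_n(\eta)e^{-\eta^2/4}\one_{y>0}
\]
plus a term of norm $O(t^{-n-3/8})$. This preserves the bound on $w$ and changes $\ell_n(w)$ by a nonzero multiple of $q$. We choose $q$ so that $\ell_n(w)=0$, and then $\|w\|=O(t^{1/8-n-1})$. By induction, $\|w\|=O(t^{1/8-M})$ for a suitable choice of $q_1,\dots,q_{M-1}$.

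Interior parabolic estimates on unit cylinders now give $|w|\le Ct^{1-M}$. Thus $|u-u^J|\le C_Lt^{1-M}$ for $y\ge-L$. If $L$ and $t$ are large, then on $y\le-L$ both $u$ and $u^J$ are close to $1$, where $f'\le-b/2$. There, $u-u^J$ is bounded and solves a linear equation with absorption at least $b/2$ and forcing $O(t^{-M})$. The maximum principle gives $|u-u^J|\le Ct^{1-M}$ in this region too.

For $y\ge t^{1/4}$, both $u^J$ and the functions $u_j=e^{-y}v_j$ are $O(e^{-ct^{1/4}})$. We have therefore proved the expansion up to any order below $t^{1-M}$. Its leading term $U_0$ must be the limit in \eqref{eq:Bramson}. Asymptotic expansions are unique, so the $u_j$ do not depend on $J$ once $J$ is large. Since $J$ is arbitrary, the theorem follows.\qed

\section{The adjoint solution}\label{sec:adjoint}

From now on $U_0$ is the limit profile of $H$, and $V(t,y)=F'(H(t,m(t)+y))$. By \eqref{eq:F}, \eqref{eq:Htails} and $bG'(z)\le\kappa^2z$,
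\begin{equation}\label{eq:Vtails}
0\le V\le Ce^{-cy},\qquad0\le\kappa^2-V\le Ce^{\gamma y}\qquad(t\ge1).
\end{equation}
Theorem~\ref{thm:front} implies that
\begin{equation}\label{eq:Vexp}
V\simeq\sum_{j\ge0}t^{-j/2}V_j(\tau,y)\quad\text{uniformly in }y .
\end{equation}
Indeed, $F'$ is H\"older continuous, so we may replace $H$ by $u^J$ with $J$ large, and then use Taylor's formula as in Lemma~\ref{lem:residual}. For $j\ge1$, the coefficients of $V_j$ and their derivatives decay exponentially at both ends.

\subsection*{The proof of Proposition~\ref{prop:adjoint}}

We seek $\Phi$ for $t\ge1$ in the form
\begin{equation}\label{eq:PhiW}
\Phi(t,m(t)+y)=\frac{t^{-3/2}e^y}{2\sqrt\pi A_+}\,W(t,y).
\end{equation}
Then \eqref{eq:adjoint} becomes $\cD^\dagger W+VW=0$, where $\cD^\dagger=-\partial_t-\partial_y^2-\frac3{2t}\partial_y$.

We repeat the construction of Section~\ref{sec:approx}. The inner series $\sum t^{-j/2}w_j(\tau,y)$ starts with $w_0=\psi/A_+$, and the outer series $\sum t^{(1-j)/2}\xi_j(\tau,\eta)$ starts with $\xi_0=\eta$. For $j\ge1$, with $w_{-1}=0$, we solve
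\begin{equation}\label{eq:back}
\begin{aligned}
(-\partial_\tau+\cL^*+\tfrac j2)\xi_j&=\tfrac32\partial_\eta\xi_{j-1},&\xi_j(\tau,0)&=[w_{j-1}](\tau,0),\\
-w_j''+V_0w_j&=\big(\partial_\tau-\tfrac{j-2}2+\tfrac32\partial_y\big)w_{j-2}-\sum_{i=1}^jV_iw_{j-i},\quad&[w_j]'(\tau,0)&=\partial_\eta\xi_j(\tau,0).
\end{aligned}
\end{equation}
Since $-j/2$ is never an eigenvalue, Lemma~\ref{lem:ode} gives unique solutions, with coefficients in $\cT$ and $\cI$ and degree at most $j/2$. The identity \eqref{eq:taylor} holds for $w_j$ and $\xi_i$ for the same reason as before. Define $W^J$ as in \eqref{eq:vJ}, and put $R^J=\cD^\dagger W^J+VW^J$. The proof of Lemma~\ref{lem:residual}, with \eqref{eq:Vtails} and \eqref{eq:Vexp} in place of Taylor's formula, gives
\[
|R^J|\le Ct^{2-J/4}\jb{\eta_+}^C .
\]

Let $Y$ be a Brownian motion of variance $2$ per unit time and drift $3/(2s)$ at time $s$, started from $Y_t=y$. For every $l$ and $s\ge t\ge1$, we have $\E\jb{(Y_s)_+/\sqrt s}^l\le C_l\jb{\eta_+}^l$. For $J\ge16$, It\^o's formula lets us define
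\[
W(t,y)=\lim_{T\to\infty}\E\Big[e^{-\int_t^TV}W^J(T,Y_T)\Big]=W^J(t,y)-\E\int_t^\infty e^{-\int_t^sV}R^J(s,Y_s)\dd s,
\]
where $V$ is evaluated along $Y$. This function solves $\cD^\dagger W+VW=0$. It does not depend on $J$, because $|W^{J'}-W^J|\le Ct^{1-J/4}\jb{\eta_+}^C$ for $J'>J$. Thus
\begin{equation}\label{eq:Wapprox}
|W-W^J|\le Ct^{3-J/4}\jb{\eta_+}^C\ \text{ for all large }J,\qquad|W-y_+|\le C\jb{\eta_+}^C .
\end{equation}

Let $0<\kappa'<\kappa$. By \eqref{eq:Vtails}, there are $L$ and $t_1$ such that $V\ge\kappa'^2+3\kappa'/(2t)+c$ for $y\le-L$ and $t\ge t_1$. As $W$ is bounded on $y\le0$, the maximum principle gives $|W|\le Ce^{\kappa'y}+Ce^{-c(T-t)}$ in this region for $t\le T$. Letting $T\to\infty$ and using \eqref{eq:Wapprox} on the right, we get $|W|\le Ce^{\kappa'y}$ for all $y$ and $t\ge t_1$. We extend $\Phi$ to $t=0$ by solving \eqref{eq:adjoint} backward. The potential is bounded, so exponential bounds persist over bounded time intervals. Hence
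\begin{equation}\label{eq:Wbound}
|W(t,y)|\le C_{\kappa'}e^{\kappa'y}\quad\text{for }t\ge1,\ y\in\R,\ 0<\kappa'<\kappa,
\end{equation}
and \eqref{eq:Phibound} holds for $|\Phi|$.

By \eqref{eq:Wapprox}, \eqref{eq:Wbound} and the Cauchy--Schwarz inequality, any function $w$ satisfies
\begin{equation}\label{eq:pairing}
\Big|t^{-3/2}\int_\R Ww\dd y-a_0(t)\Big|\le Ct^{-1/2}\|w(t)\| .
\end{equation}
Let $w$ solve $\cD w+Vw=0$ with smooth, compactly supported, nonnegative data at some time $t_0\ge1$. Then $t^{-3/2}\int Ww$ is constant. By \eqref{eq:pairing} and Lemma~\ref{lem:energy}, it equals $\ell_0(w)\ge0$. So $W\ge0$, and hence $\Phi\ge0$.

Finally, let $u,Z,S,D$ be as in the proposition. Then $\partial_tZ=\partial_x^2Z+f'(H)Z+S$, so $\frac{\mathrm d}{\mathrm dt}\int\Phi Z=\int\Phi S$. The limit profile of $u$ is $U_0(\cdot+D)$, whose constant $A_+$ is multiplied by $e^{-D}$. Applying \eqref{eq:ell0} and \eqref{eq:pairing} to both $H$ and $u$, we find $\int\Phi Z\to1-e^{-D}$. This proves \eqref{eq:rep}.\qed

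\subsection*{The proof of Proposition~\ref{prop:Psi}}

The function $\Psi$ solves
\[
\partial_t\Psi+\partial_x^2\Psi+2\theta\partial_x\Psi=-\Sigma,\qquad\Sigma=\big(\kappa^2-F'(H)\big)\Psi .
\]
Use \eqref{eq:Phibound} with $r$ close to $\theta$, together with \eqref{eq:Htails} (or \eqref{eq:Hgauss} for $t\le1$). This gives
\[
0\le\Sigma(t,x)\le C(1+t)^Ce^{-c|x-2t|}.
\]
Let $Y_t=x+2\theta(t-s)+B_{t-s}$. By \eqref{eq:Phibound}, $\E\Psi(T,Y_T)\to0$ as $T\to\infty$. Therefore
\begin{equation}\label{eq:Duhamel}
\Psi(s,x)=\int_s^\infty\E\,\Sigma(t,Y_t)\dd t .
\end{equation}
The process $Y_t-2t$ starts from $x-2s$ and has drift $2\kappa>0$. So $\E e^{-c|Y_t-2t|}$ decays exponentially in $t$ once $t\ge C(1+s+|x|)$. The polynomial bound on $\Psi$ follows.

For $t\ge1$, \eqref{eq:PhiW} gives
\[
\Sigma(t,m(t)+y)=t^{3\kappa/2}\,\Gamma(t,y),\qquad\Gamma=\frac{e^{-\kappa y}(\kappa^2-V)W}{2\sqrt\pi A_+}.
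\]
By \eqref{eq:Vtails} and \eqref{eq:Wbound}, $\Gamma\le Ce^{-c|y|}$. Multiplying the series for $V$ and $W$ produces terms $\Gamma_j(\tau,y)$ whose coefficients also decay exponentially in $|y|$. We claim that
\begin{equation}\label{eq:Gamma}
\Gamma\simeq\sum_{j\ge0}t^{-j/2}\,\Gamma_j(\tau,y)\quad\text{in }L^1(\mathrm dy).
\end{equation}
Given $J$, the region $|y|\ge L\log t$ is negligible if $L$ is large. On the remaining region $e^{-\kappa y}\le t^{\kappa L}$, and we use \eqref{eq:Vexp} and \eqref{eq:Wapprox} at a sufficiently high order. This proves the claim.

Now let $s+|x|\le\log^2a$, and apply \eqref{eq:Duhamel} at $(s,x-a)$. Define $\hat t$ by $2\kappa\hat t+\frac32\log\hat t=a$. Put $\eps=\hat t^{-1/2}$ and $t=\hat t(1+\eps\omega)$. The mean of $Y_t-2t$ is $2\kappa(t-\hat t)+O(\log^2a)$, and its variance is at most $2t$. So the times with $|\omega|>\log^2a$ contribute less than any power of $1/a$. Up to this error,
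\[
\Psi(s,x-a)=\int_{|\omega|\le\log^2a}\int_\R\mathcal G\;t^{3\kappa/2}\,\Gamma(t,y)\dd y\dd\omega,
\]
where
\[
\mathcal G=\frac1{\sqrt{4\pi(1+\eps\omega-\eps^2s)}}\exp\Big\{-\frac{\big[2\kappa\omega+\frac32\eps\log(1+\eps\omega)-\eps(y-x+2\theta s)\big]^2}{4(1+\eps\omega-\eps^2s)}\Big\}.
\]
We insert \eqref{eq:Gamma} and discard $|y|>\log^2a$. The $j$th term has the integrand
\[
\hat t^{(3\kappa-j)/2}\;\mathcal G\;(1+\eps\omega)^{(3\kappa-j)/2}\;\Gamma_j\big(\log\hat t+\log(1+\eps\omega),y\big).
\]
We expand it in $\eps$, holding $\hat t$ fixed. Each Taylor coefficient is $e^{-\kappa^2\omega^2}$ times a polynomial in $(\omega,s,x,\log\hat t)$ whose coefficients decay exponentially in $y$. Its degree in $\log\hat t$ is at most $j/2$. The remainder after order $l$ is $O(\hat t^{(3\kappa-j)/2}\eps^{l+1}\log^Ca)$. We then extend the integrals to $\R^2$ at negligible cost.

The integrand is invariant under $(\eps,\omega)\mapsto(-\eps,-\omega)$, so odd powers of $\eps$ integrate to zero. Also $\int\mathcal G\dd\omega=1/(2\kappa)$ at $\eps=0$. We obtain an expansion of the required form in the variable $\hat t$. It begins with
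\begin{equation}\label{eq:firstterms}
\frac{\Psi(s,x-a)}{\hat t^{3\kappa/2}}=\frac1{2\kappa}\int_\R\big(\Gamma_0+\hat t^{-1/2}\Gamma_1+\hat t^{-1}\Gamma_2(\log\hat t,\cdot)\big)\dd y+\frac{\Pi(s,x)}{\hat t}+o(\hat t^{-1})
\end{equation}
for some polynomial $\Pi$. In Appendix~\ref{app:coeff} we compute
\begin{equation}\label{eq:Gammaints}
\int\Gamma_0=2\kappa K,\qquad\frac{\int\Gamma_1}{\int\Gamma_0}=3\sqrt\pi\big(\kappa+\tfrac12\big),\qquad\frac{\int\partial_\tau\Gamma_2}{\int\Gamma_0}=-\tfrac98\kappa(5-6\log2).
\end{equation}

Finally, we iterate the relation $\hat t=t_*-\frac3{4\kappa}\log\hat t$. This expands $\hat t/t_*$ in terms $t_*^{-n}\log^lt_*$ with $l\le n$, so passing from $\hat t$ to $t_*$ preserves the degree bounds. In particular,
\[
\hat t^{3\kappa/2}=t_*^{3\kappa/2}\Big(1-\frac{9\log t_*}{8t_*}+o(t_*^{-1})\Big).
\]
Together with \eqref{eq:firstterms} and \eqref{eq:Gammaints}, this gives \eqref{eq:Pi}.\qed

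\section{The early and late times}\label{sec:gaps}

This section compares the source $S$ in \eqref{eq:rep} with that of the isolated family. Put
\[
Z^\circ(t,x)=\sum_kQ_k^\circ(t,x)=1-H(t,-x),\qquad S^\circ=\sum_kS_k^\circ=bG(Z^\circ).
\]

\subsection*{The proof of Lemma~\ref{lem:nu}}

For $r>1$, let $M_r(t)=\int e^{r(x-2t)}Z^\circ\dd x$ and $N_r(t)=\int e^{r(x-2t)}S^\circ\dd x$. Then
\[
\dot M_r=(r-\theta)(r+\gamma)M_r+N_r .
\]
We have $S^\circ\le b(Z^\circ)^2$, and \eqref{eq:Htails} gives $Z^\circ\le Ce^{-\gamma t}$ for $x\ge0$. Splitting the integral at $x=0$, we find $N_r\le Ce^{-\gamma t}M_r+Ce^{-2rt}$. By Gr\"onwall's inequality,
\begin{equation}\label{eq:Mr}
\sup_tM_r(t)<\infty\quad\text{for }1<r\le\theta,
\end{equation}
and $N_r\le Ce^{-\gamma t/2}$ for $r$ in a neighborhood of $\theta$. Using one value of $r$ on each side of $\theta$, we get the exponential moment. Next, \eqref{eq:Qcirc} gives
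\[
\nu_k([0,t]\times\R)=\int_\R e^{\theta(x-2t)}Q_k^\circ\dd x=\frac1\theta\,e^{(b-\theta^2)t}\,\E\big[e^{\theta x_k(t)};\,n(t)=k\big].
\]
Up to the factor $1/\theta$, this is the quantity in \eqref{eq:ck} in our present units. It is bounded and nondecreasing in $t$. So its limit exists, and is positive exactly when $\P(n(t)=k)>0$ for $t>0$.\qed

\subsection*{The sources}

For the data $\phi_z$, the source in \eqref{eq:rep} is
\begin{equation}\label{eq:source}
b\big[G(Q_0+Z_z)-G(Q_0)-G'(Q_0)Z_z\big]=b\sum_np_n\sum_{i=2}^n\binom niQ_0^{n-i}Z_z^i=:\sum_{k\ge2}z^kS_k .
\end{equation}
Keeping only $i=n$, and using $Q_k(t,x)\ge Q_k^\circ(t,x+a)$, we see that $S_k(t,x)\ge S_k^\circ(t,x+a)$. Put
\[
I_1=\int_{-\infty}^{-a}\Phi(0,x)\dd x=I_1^\circ,\qquad I_k=\iint\Phi S_k\ge I_k^\circ\quad(k\ge2).
\]
By \eqref{eq:shifts} and \eqref{eq:rep},
\begin{equation}\label{eq:log}
\sum_kz^kD_k(a)=-\log\Big(1-\sum_kz^kI_k\Big)\qquad(0\le z<1).
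\end{equation}
Write $Z=Z_1$ and $S=\sum_kS_k$. Then
\begin{equation}\label{eq:excess}
\sum_k(I_k-I_k^\circ)=\int_0^\infty\!\!\int_\R\Phi(t,x)\big[S(t,x)-S^\circ(t,x+a)\big]\dd x\dd t .
\end{equation}
We split the time integral at $T=\delta a$, where $\delta>0$ is a small constant.

\subsection*{The early times}

Let $\Delta(t,x)=\min\{H(t,-x),H(t,x+a)\}$. The quantity $Q_0+Z-Z^\circ(t,x+a)$ is the probability that no particle lies in $(x,x+a]$ and some particle lies below $x$. By symmetry, it is at most $H(t,-x)$. Also $Z\le H(t,x+a)$. Since $bG'\le\kappa^2$, we have $S\le\kappa^2Z$; and $S\le bG(Q_0+Z)$ by \eqref{eq:source}. These bounds give
\begin{equation}\label{eq:Delta}
Z(t,x)-Z^\circ(t,x+a)\le\Delta,\qquad S(t,x)-S^\circ(t,x+a)\le\kappa^2\Delta .
\end{equation}
By \eqref{eq:Hgauss}, $H(t,x)\le e^{Ct-4\theta x}$, so $\Delta\le e^{Ct-2\theta a-4\theta|x+a/2|}$. If $\delta$ is small, then
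\begin{equation}\label{eq:Deltaint}
\int_\R e^{rx}\Delta(t,x)\dd x\le Ce^{-3\theta a/2}\quad\text{for }t\le T,\ 1<r<\theta .
\end{equation}
By \eqref{eq:Phibound}, the times $t\le T$ contribute $O(e^{-3\theta a/2})$ to \eqref{eq:excess}.

\subsection*{The late times}

\begin{lemma}\label{lem:late}
For every small $\delta$, there is $c>0$ such that $\int_T^\infty\!\int_\R\Phi S\dd x\dd t\le Ce^{-(\theta+c)a}$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:ratio}
Z\le\eps_aH\quad\text{for }t\ge T,\ x\ge-a,\qquad\text{where }\eps_a=Ce^{-c_0a}
\end{equation}
and $c_0>0$ depends on $\delta$. Recall that $u=H-Z$ solves \eqref{eq:KPP} with data $\one_{[-a,0)}$, and that $1-u(t,x)$ is the probability that $(x,x+a]$ is empty.

Let $\underline u$ be the solution with data $\one_{[-1,0)}$. It tends to $1$ uniformly on $|x|\le t$, because compactly supported data spread at speed $2$ \cite{AW}. In this cone, for large $t$, the function $1-\underline u$ is a subsolution for $\partial_t-\partial_x^2+b/2$. Comparison with $Ce^{-ct}\cosh(cx)$ gives $1-\underline u(t,-1)\le Ce^{-ct}$. If $x\in[-a,-1]$, then $(x,x+a]\supset(-1,0]$. Hence $u\ge1-Ce^{-cT}$ for such $x$ and all $t\ge T$.

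For $x\ge-1$, we use \eqref{eq:Hgauss} and the log-concavity of the Gaussian tail:
\[
\frac{Z(T,x)}{H(T,x)}\le e^T\,\frac{\P(B_T>x+a)}{\P(B_T>x)}\le2e^T\,\P(B_T>a-1)\le Ce^{-ca}.
\]
So $u\ge(1-\eps_a)H$ on the parabolic boundary of $\{t>T,\ x>-a\}$. As $f$ is concave, $(1-\eps_a)H$ is a subsolution of \eqref{eq:KPP}. This proves \eqref{eq:ratio}.

Since $F'$ is concave and $F'(0)=0$, we have $F'((1-\eps_a)H)\ge(1-\eps_a)F'(H)$. Therefore, for $t\ge T$,
\begin{equation}\label{eq:Slate}
S=Z\int_0^1\big[F'(H)-F'(H-\alpha Z)\big]\dd\alpha\le\eps_aF'(H)Z+\kappa^2\one_{x<-a}.
\end{equation}
It follows that $w=e^yZ(t,m(t)+y)$ satisfies
\[
\cD w+(1-\eps_a)Vw\le\kappa^2e^y\one_{y<-a-m(t)} .
\]

Take $r=1+\kappa'\in(1,\theta)$, a large $L$ and a small $\eps\in(0,\kappa')$. Define
\[
\Lambda(y)=e^{\kappa'(y+L)}\ \text{ for }y\le-L,\qquad\Lambda(y)=2-e^{-\eps(y+L)}\ \text{ for }y\ge-L .
\]
The corner at $-L$ is concave. By \eqref{eq:Vtails} and \eqref{eq:Wbound}, for large $a$ and $t\ge T$,
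\[
\cD^\dagger\Lambda+(1-\eps_a)V\Lambda\ge c\min\{e^{\kappa'y},e^{-\eps y}\}\ge cVW
\]
in the sense of distributions. Since $\Lambda\le Ce^{\kappa'y}$, we get
\[
\frac{\mathrm d}{\mathrm dt}\Big(t^{-3/2}\int\Lambda w\dd y\Big)\le-ct^{-3/2}\int VWw\dd y+Ce^{-r(a+m(t))}.
\]
We integrate over $t\ge T$ and use \eqref{eq:PhiW}. Then \eqref{eq:Delta}, \eqref{eq:Mr} and \eqref{eq:Deltaint} give
\[
\int_T^\infty\!\!\int\Phi F'(H)Z\le Ca^C\int e^{r(x-2T)}Z(T,x)\dd x+Ce^{-ra}\le Ca^Ce^{-ra}.
\]
By \eqref{eq:Phibound}, we also have $\int_T^\infty\!\int_{x<-a}\Phi\le Ce^{-ra-T}$. So \eqref{eq:Slate} yields
\[
\int_T^\infty\!\!\int\Phi S\le Ca^Ce^{-ra}\big(e^{-c_0a}+e^{-\delta a}\big).
\]
Neither $c_0$ nor $\delta$ depends on $r$. Taking $r$ close to $\theta$ completes the proof.
\end{proof}

\subsection*{The proof of Proposition~\ref{prop:gaps}}

The last two subsections bound \eqref{eq:excess} by $Ce^{-(\theta+c)a}$. By Lemma~\ref{lem:nu} and the polynomial bound on $\Psi$, it follows that $I=\sum_kI_k\le Ca^Ce^{-\theta a}$. Expanding the logarithm in \eqref{eq:log}, we see that $D_k\ge I_k$ for all $k$. Letting $z\uparrow1$, we get $\sum_k(D_k-I_k)\le I^2$. This proves \eqref{eq:l1}.

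For \eqref{eq:double}, we use the front-like data $\tilde\phi=\one_{[-a,0)}+\one_{(-\infty,-2a)}$. Let $\tilde Z,\tilde S,\tilde D$ be the associated quantities in Proposition~\ref{prop:adjoint}. Then $\tilde Z(t,x)$ is the probability that there are particles above $x$ and all of them lie in $(x+a,x+2a]$. As in \eqref{eq:shifts},
\[
\tilde D=\sum_k\int_\R\P\big(X_{k+1}\le y<X_k-a,\ X_1\le y+2a\big)\dd y\le\sum_k\E\big[(d_{k,k+1}-a)_+;\,X_1-X_k\le a\big].
\]
It therefore suffices to show that $\tilde D\ge\sum_kD_k-Ce^{-(\theta+c)a}$.

We have $\tilde Z\ge Z^\circ(t,x+a)-H(t,x+2a)$, and $\tilde S\ge bG(\tilde Z)$ as in \eqref{eq:source}. Hence
\[
\tilde S\ge S^\circ(t,x+a)-\kappa^2H(t,x+2a).
\]
We use this bound for $t\le T$, and $\tilde S\ge0$ for $t>T$. Since $\tilde D\ge1-e^{-\tilde D}$, \eqref{eq:rep} gives
\[
\tilde D\ge\sum_kI_k^\circ-\int_{-\infty}^{-2a}\Phi(0,x)\dd x-\kappa^2\int_0^T\!\!\int\Phi\,H(t,x+2a)-\int_T^\infty\!\!\int\Phi\,S^\circ(t,x+a).
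\]
By \eqref{eq:Phibound} and \eqref{eq:Hgauss}, the first two subtracted terms are $O(e^{CT-2ra})$. This is $O(e^{-3\theta a/2})$ for $r$ near $\theta$ and small $\delta$. The last term is controlled by Lemma~\ref{lem:late}, since $S^\circ(t,x+a)\le S$. Now \eqref{eq:l1} completes the proof.\qed

\appendix

\section{The proof of Lemma~\ref{lem:energy}}\label{app:energy}

Put $\zeta(\tau,\eta)=t^{-1/2}w(t,y)$ and $\varrho=e^{\eta_+^2/4}$. Then $\|w\|$ is the norm of $\zeta$ in $L^2(\R,\varrho\dd\eta)$, which we also denote by $\|\cdot\|$. Moreover, $a_n=\int_0^\infty\zeta e_n\dd\eta$, and
\begin{equation}\label{eq:zeta}
\partial_\tau\zeta+\cL\zeta+\tfrac32t^{-1/2}\partial_\eta\zeta+tV\zeta=\tilde R,\qquad\|\tilde R\|=O(t^{-M-1}).
\end{equation}
Let $\cE=\|\partial_\eta\zeta\|^2+t\int V\zeta^2\varrho\dd\eta$. Integration by parts gives
\[
\int\zeta\,(\cL\zeta)\,\varrho=\|\partial_\eta\zeta\|^2-\|\zeta\|^2+\frac14\int_{\R_-}\zeta^2 .
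\]
Testing \eqref{eq:zeta} against $\zeta\varrho$, we thus obtain
\begin{equation}\label{eq:energy}
\frac{\mathrm d}{\mathrm d\tau}\|\zeta\|^2+\cE\le C\|\zeta\|^2+\|\tilde R\|^2 .
\end{equation}

The absorption on the left acts as an approximate Dirichlet condition:
\begin{equation}\label{eq:trace}
\int_{\R_-}\zeta^2\le Ct^{-1}\cE,\qquad\zeta(\tau,0)^2\le2\int_{\R_-}|\zeta\,\partial_\eta\zeta|\le Ct^{-1/2}\cE .
\end{equation}
We have $\int_0^\infty e_n\cL\zeta=na_n-\zeta(\tau,0)$. Also $t\int_0^\infty Ve_n^2\dd\eta\le C_nt^{-1/2}$, because $e_n(0)=0$ and $V\le Ce^{-c\sqrt t\eta}$. Testing \eqref{eq:zeta} against $e_n$ on $\R_+$ and using the Cauchy--Schwarz inequality, we find
\begin{equation}\label{eq:modes}
\Big|\frac{\mathrm da_n}{\mathrm d\tau}+na_n\Big|\le C_n\big(t^{-1/4}\cE^{1/2}+\|\tilde R\|\big).
\end{equation}

Next, expand $\zeta-\zeta(\tau,0)e^{-\eta^2/4}$ on $\R_+$ in the Dirichlet eigenfunctions of $\cL$. With \eqref{eq:trace}, this gives, for any $n_0$,
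\[
\|\zeta\|^2\le C_{n_0}\sum_{n\le n_0}a_n^2+\Big(\frac C{n_0+1}+C_{n_0}t^{-1/2}\Big)\cE .
\]
Combining this with \eqref{eq:energy}, we see that for every $\mu>0$ there is $n_0$ such that, for large $t$,
\begin{equation}\label{eq:high}
\frac{\mathrm d}{\mathrm d\tau}\|\zeta\|^2+\mu\|\zeta\|^2\le C_\mu\sum_{n\le n_0}a_n^2+\|\tilde R\|^2 .
\end{equation}

Suppose now that $\|\zeta\|=O(e^{-\alpha\tau})$ for some $\alpha\in\frac18+\frac14\mathbb Z$ with $\alpha<M$. By \eqref{eq:energy} and Gr\"onwall's inequality, this is true for some negative $\alpha$. Put $\alpha'=\alpha+\frac14$. By \eqref{eq:energy}, $\int_\tau^{\tau+1}\cE=O(e^{-2\alpha\tau})$. So the integral of the right side of \eqref{eq:modes} over $[\tau,\tau+1]$ is $O(e^{-\alpha'\tau})$. It follows that
\[
a_n=O(e^{-\alpha'\tau})\ \text{ if }n>\alpha',\qquad a_n=\ell_ne^{-n\tau}+O(e^{-\alpha'\tau})\ \text{ if }n<\alpha',
\]
for some constants $\ell_n$. When $n<\alpha$, the bound on $\zeta$ forces $\ell_n=0$. An integer $n\ge0$ lies between $\alpha$ and $\alpha'$ only if $\alpha=n-\frac18$.

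Hence every mode is $O(e^{-\alpha'\tau})$, unless $\alpha=n-\frac18$ and $\ell_n\ne0$. Outside this case, \eqref{eq:high} with $\mu>2\alpha'$ gives $\|\zeta\|=O(e^{-\alpha'\tau})$. Iterating, we first reach $\alpha=-\frac18$. If we have reached $\alpha=n-\frac18$ and $\ell_n=0$, four more steps bring us to $n+\frac78$. This proves the lemma.\qed

\section{The first coefficients}\label{app:coeff}

We prove \eqref{eq:Gammaints}. In the first two steps, integrals are over $\R_+$, and we use Green's formula
\[
\int h\,\cL\rho=\int\rho\,\cL^*h+h(0)\rho'(0)-h'(0)\rho(0).
\]

\emph{The front at order $t^{-1/2}$.} Let $h=1-\eta^2/2=e_1'$ and $E=he^{-\eta^2/4}$. Then $\cL^*h=h/2$, $\rho_0'=A_+E$ and $\int hE=2\sqrt\pi$. Testing \eqref{eq:outer} for $j=1$ against $h$ gives $\rho_1'(0)=-3\sqrt\pi A_+$. Hence $v_1=\sigma_1\psi$ with $\sigma_1=-3\sqrt\pi$.

\emph{The front at order $t^{-1}\log t$.} We have $\rho_1=A_1E-\frac32A_+\Theta$, where $(\cL-\frac12)\Theta=E$ and $\Theta(0)=0$. The function $\Theta$ does not depend on $f$, and Graham \cite[Section~4]{Graham} computed
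\[
\int h\Theta=2\sqrt\pi\,(2\log2-1).
\]
The coefficient of $\tau$ in $\rho_2$ has the form $\sigma_2A_+e_1e^{-\eta^2/4}$, and $\rho_2(\tau,0)=\sigma_1(A_1-A_+)$. Test \eqref{eq:outer} for $j=2$ against $e_1$, and use $\int e_1^2e^{-\eta^2/4}=\frac43\sqrt\pi$:
\[
\tfrac43\sqrt\pi\,\sigma_2A_+-\sigma_1(A_1-A_+)=\tfrac32\int h\rho_1=3\sqrt\pi A_1-\tfrac92\sqrt\pi A_+(2\log2-1).
\]
The terms in $A_1$ cancel, and $\sigma_2=\frac98(5-6\log2)$, as in \cite{BBD,Graham}. Then $\partial_\tau v_2=\sigma_2\psi$ by \eqref{eq:inner} and \eqref{eq:match}. Consequently,
\[
V_1=-\sigma_1V_0',\qquad\partial_\tau V_2=-\sigma_2V_0' .
\]

\emph{The adjoint solution.} By \eqref{eq:back}, $-\xi_1''+\frac\eta2\xi_1'=\frac32$, so
\[
\xi_1'(0)=\frac32\int_0^\infty e^{-\eta^2/4}\dd\eta=\frac32\sqrt\pi .
\]
Neither $\xi_1$ nor $\xi_2$ depends on $\tau$. Since $(-\partial_y^2+V_0)w_0'=-V_0'w_0$ and $[w_0']=1$, \eqref{eq:back} gives
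\[
w_1=-\sigma_1w_0'+\tfrac32\sqrt\pi\,w_0,\qquad\partial_\tau w_2=-\sigma_2w_0' .
\]
Put $g=(\kappa^2-V_0)w_0/(2\sqrt\pi A_+)$. Then
\[
\Gamma_0=e^{-\kappa y}g,\qquad\Gamma_1=e^{-\kappa y}\big(\tfrac32\sqrt\pi\,g-\sigma_1g'\big),\qquad\partial_\tau\Gamma_2=-\sigma_2e^{-\kappa y}g' .
\]
Integration by parts gives $\int_\R e^{-\kappa y}g'=\kappa\int_\R e^{-\kappa y}g$, and the two ratios in \eqref{eq:Gammaints} follow. Finally, $e^{-\kappa y}(\kappa^2-V_0)\psi$ is the derivative of $-e^{-\kappa y}(\psi'+\kappa\psi)$, so its integral over $\R$ is $2\kappa\gamma A_-$. Thus $\int_\R\Gamma_0=2\kappa K$.\qed

\end{document}
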